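# A short construction of Turaev's three-dimensional homotopy field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a modular crossed $\pi$-category defines a 3-dimensional homotopy quantum field theory (HQFT) with target $K(\pi,1)$. The group and the commutative ground ring are arbitrary. We obtain coloured graphs, marked points, the exact gluing anomaly and the formula for the state spaces. No Reidemeister move is checked, and Kirby's theorem is used only for $S^3$ with the trivial bundle.

## 1. Introduction

The theorem is due to Turaev [T1]; see also [T3, Chapters VI–VII]. Turaev and Virelizier [TV] extended it to non-strict actions of $\pi$, which are not considered here. These are the only proofs I know for arbitrary $\pi$. The recent skein construction [CGHP2] gives a different theory, of Turaev–Viro type.

The proof in [T1] repeats each stage of the Reshetikhin–Turaev construction [T2] with bundles added. We replace all three stages.

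1. **Evaluating graphs.** [T1] adapts the generators-and-relations proof for ribbon graphs. In [TV] this stage is done with coloured Reidemeister moves and takes up much of the paper. We observe that the crossed axioms make a certain category of spans an *ordinary* ribbon category, and we apply the ordinary theorem to it (§3).

2. **Closed manifolds.** [T1] uses the refinement of Kirby's theorem that realises every homeomorphism by moves, and follows the bundle through the Fenn–Rourke moves. We show that graphs with *all possible bundles* span a cyclic skein module, whose generator has trivial bundle. Invariance then has to be tested on this one element (§§4–5).

3. **Cobordisms.** [T1] outlines a construction for parametrised boundaries, then an action of homeomorphisms, then the removal of the parametrisations. We use the universal construction of [BHMV] and one spanning lemma. No base points, parametrisations or tangle presentations of cobordisms are needed (§6).

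As far as I know, the first two arguments are new. The third adapts a known method.

Several ingredients are borrowed. Crossed $\pi$-sets come from [FY], and unlabelled spans or relations of colourings appear in [A, RSW, H]. The sliding and encircling arguments are classical [L, BHMV], and [LT] has graded sliding for abelian $\pi$. Surgery maps between skein modules appear in [Wk, CGHP1]. The Maslov correction is due to Walker [Wk] and Turaev [T2].

The results we quote are listed in §2.4. None involves $\pi$. We do not assume the Reshetikhin–Turaev 3-manifold invariant or its TQFT.

## 2. Statement

### 2.1. Categories

Let $K\neq0$ be a commutative ring and $\pi$ a group. A *ribbon crossed $\pi$-category* $\mathcal C$ is a $K$-linear monoidal category with left duals $(U^*,\mathrm{ev}_U,\mathrm{coev}_U)$ and the following structure.

Each object has a degree $|U|\in\pi$, with $|U\otimes V|=|U||V|$ and $|U^*|=|U|^{-1}$. Morphisms between different degrees vanish, and we only consider morphisms that preserve degree. The group acts strictly by linear automorphisms preserving all the structure, with $|\alpha U|=\alpha|U|\alpha^{-1}$. For $|U|=\alpha$ and $|V|=\beta$ there are isomorphisms $c_{U,V}:U\otimes V\to\alpha V\otimes U$ and $\theta_U:U\to\alpha U$ such that:

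- **(C1)** $c_{U',V'}(f\otimes g)=(\alpha g\otimes f)c_{U,V}$ and $\theta_{U'}f=(\alpha f)\theta_U$, for $f:U\to U'$ and $g:V\to V'$.
- **(C2)** $c_{U\otimes V,W}=(c_{U,\beta W}\otimes \mathrm{id})(\mathrm{id}\otimes c_{V,W})$ and $c_{U,V\otimes W}=(\mathrm{id}\otimes c_{U,W})(c_{U,V}\otimes \mathrm{id})$.
- **(C3)** $\theta_{U\otimes V}=c_{\alpha\beta V,\alpha U}\,c_{\alpha U,\beta V}\,(\theta_U\otimes\theta_V)$.
- **(C4)** $(\theta_U\otimes \mathrm{id})\mathrm{coev}_U=(\mathrm{id}\otimes\theta_{(\alpha U)^*})\mathrm{coev}_{\alpha U}$.

By Mac Lane's construction with words, we may assume that $\mathcal C$ is strict, that $\mathbf 1^*=\mathbf 1$, and that $\mathrm{ev}_{\mathbf 1}=\mathrm{coev}_{\mathbf 1}=\mathrm{id}$. Then $c_{U,\mathbf 1}$, $c_{\mathbf 1,U}$ and $\theta_{\mathbf 1}$ are identities by (C2) and (C3). Put
$$\mathrm{ev}'_U=\mathrm{ev}_{\alpha U}\,c_{\alpha U,U^*}(\theta_U\otimes \mathrm{id}),\qquad \mathrm{coev}'_U=(\mathrm{id}\otimes\theta_U^{-1})\,c_{U^*,\alpha U}^{-1}\,\mathrm{coev}_U .$$
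Define $\operatorname{tr}f=\mathrm{ev}'(f\otimes \mathrm{id})\mathrm{coev}$ and $\dim U=\operatorname{tr}\mathrm{id}_U$.

An object is *simple* if its endomorphism ring is $K$. Let $(V_i)_{i\in I_\alpha}$ represent the simple objects of degree $\alpha$, and put $d_i=\dim V_i$. The category is *modular* if:

- $\mathbf 1=V_0$ is simple and each $I_\alpha$ is finite;
- $\operatorname{Hom}(V_i,V_j)=0$ for $i\ne j$;
- every identity morphism is a finite sum of morphisms factoring through simple objects;
- the matrix $S_{ij}=\operatorname{tr}(c_{V_j,V_i}c_{V_i,V_j})$, with $i,j\in I_1$, is invertible.

As in [T1], fix $D\in K$ with $D^2=\sum_{i\in I_1}d_i^2$. Put $\Delta_\pm=\sum_{i\in I_1}d_i\operatorname{tr}\theta_{V_i}^{\pm1}$ and $\kappa=D\Delta_-^{-1}$ (see Q2 below).

### 2.2. Manifolds

Manifolds are smooth, compact and oriented. A *graph* in a 3-manifold $M$ consists of three things:

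- a ribbon graph $\Omega$, made of framed oriented arcs and circles and of coupons, with free ends on $\partial M$;
- a principal $\pi$-bundle $\xi$ on $M\setminus\Omega$;
- a colouring $u$.

To define a colouring, let $\tilde\Omega$ be the push-off of $\Omega$ along the framing. To each point $x$ of $\xi$ over an edge or coupon of $\tilde\Omega$, the colouring assigns an object or morphism $u(x)$, equivariantly and locally constantly. The positive meridian of an edge must lift to a path from $x$ to $|u(x)|\,x$. The source and target of a coupon are the tensor products of the adjacent colours, with upward edges dualised.

A *decorated 3-manifold* is a 3-manifold with a graph. A *decorated surface* is a closed surface with the corresponding boundary data: signed points with tangent directions, a bundle on their complement, and a colouring. It is *extended* if a Lagrangian $\lambda\subset H_1(\Sigma;\mathbb R)$ is given. *Isomorphisms* are diffeomorphisms covered by bundle maps that preserve orientations and decorations. They need not preserve $\lambda$.

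To recover the language of [T1], choose a point of $\xi$ over each base point. Lifting paths from these points gives Turaev's pointed maps to $K(\pi,1)$ and his colourings of paths. His weak $e$-homeomorphisms are the isomorphisms that preserve the chosen points. His action of $\pi$ on surfaces just moves these points, so it is covered by (d) below.

Write $\mu$ for the Maslov index, and put $\Lambda_M=\ker\big(H_1(\partial M;\mathbb R)\to H_1(M;\mathbb R)\big)$. Suppose that $\partial M_1=\Sigma_1\sqcup\Sigma$ and $\partial M_2=-\Sigma\sqcup\Sigma_2$ as extended surfaces. Put
$$n(M_1,M_2)=\mu(\ell_1,\lambda_\Sigma,\ell_2),$$
where the Lagrangian $\ell_r\subset H_1(\Sigma;\mathbb R)$ consists of the classes homologous in $M_r$ to an element of $\lambda_{\Sigma_r}$.

For a framed link $L\subset M$ with $\#L$ components, $M_L$ is the result of surgery. The *trace* of the surgery is $M\times[0,1]$ with 2-handles attached along $L$. Its signature is written $\sigma(L)$ or $\sigma(L\subset M)$.

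### 2.3. The theorem

The evaluation $F$ and the canonically coloured link $L_\omega$ are those of [T1]. They are constructed in §3 and §4.

**Theorem.** *Let $\mathcal C$ be a modular crossed $\pi$-category.*

**(A)** *For a graph $\Omega$ in $M=S^3_L$, the element*
$$\tau(M,\Omega)=\kappa^{-\sigma(L)}D^{-\#L-1}F(\Omega\cup L_\omega)\in K$$
*depends only on the isomorphism class of $(M,\Omega)$. We extend $\tau$ multiplicatively to disjoint unions.*

**(B)** *Suppose that every $I_\alpha$ is non-empty. Then there are finitely generated projective modules $T(\Sigma)$ for extended surfaces, and vectors $\tau(M)\in T(\partial M)$ for decorated 3-manifolds with extended boundary, with the following properties.*

- **(a)** *$T(\emptyset)=K$, and on closed manifolds $\tau$ is given by (A). There are natural, associative and symmetric isomorphisms $T(\Sigma\sqcup\Sigma')=T(\Sigma)\otimes T(\Sigma')$, under which $\tau(M\sqcup M')=\tau(M)\otimes\tau(M')$.*
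- **(b)** *There are perfect pairings $\langle\ ,\ \rangle:T(\Sigma)\otimes T(-\Sigma)\to K$, symmetric and multiplicative under disjoint union. The inverse copairing is $\tau(\Sigma\times[0,1])$.*
- **(c)** *The vector $\tau(M_1\cup_\Sigma M_2)$ is $\kappa^{n(M_1,M_2)}$ times the contraction of $\tau(M_1)\otimes\tau(M_2)$ along $\Sigma$.*
- **(d)** *An isomorphism $f:\Sigma\to\Sigma'$ induces an isomorphism $f_\#:T(\Sigma)\to T(\Sigma')$. It is isotopy invariant and compatible with pairings and disjoint unions. If $f$ preserves the Lagrangians and extends to an isomorphism $M\to M'$, then $f_\#\tau(M)=\tau(M')$. For $f':\Sigma'\to\Sigma''$,*
$$(f'f)_\#=\kappa^{\mu(f_*\lambda,\ \lambda',\ (f'_*)^{-1}\lambda'')}f'_\#f_\#.$$
- **(e)** *Let $\Sigma$ be connected of genus $g$. In a standard system of generators (§6.4), let the handles have monodromies $\alpha_s,\beta_s$, and let the marked points have colours $U_r$ and signs $\varepsilon_r$. Write $U^+=U$ and $U^-=U^*$. Then*
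$$T(\Sigma)\cong\bigoplus_{\mathbf i\in I_{\alpha_1}\times\dots\times I_{\alpha_g}}\operatorname{Hom}(\mathbf 1,X_{\mathbf i}),\qquad X_{\mathbf i}=\bigotimes_r U_r^{\varepsilon_r}\otimes\bigotimes_s\big(V_{i_s}\otimes(\beta_sV_{i_s})^*\big).$$

Part (A) is Theorems 7.3 and 7.6 of [T1]. Part (B) is the HQFT of its §§8.3 and 10.2.

The hypothesis in (B) is not stated in [T1], but it is necessary. If $I_\gamma=\emptyset$, then (e) gives zero for the torus with monodromies $(\gamma,1)$. It gives a non-zero module for the isomorphic torus with monodromies $(1,\gamma)$.

### 2.4. Quoted results

**Q1** ([RT]; [T2, Theorem I.2.5]). In an ordinary ribbon category, not necessarily linear, the morphism read off from a diagram of a coloured ribbon graph is an isotopy invariant.

**Q2** ([T2, Chapter II], applied to the ordinary modular category in degree 1). The elements $D$ and $\Delta_\pm$ are units, and $\Delta_+\Delta_-=D^2$. Hence $\Delta_\pm=D\kappa^{\pm1}$.

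**Q3** (Surgery; see [R] and [Ki]).

- Two connected 3-manifolds with the same boundary are related by surgery on a framed link, relative to the boundary.
- Surgery on the core of a solid torus and a 0-framed meridian of that core returns the solid torus, relative to the boundary.
- If $S^3_L\cong S^3$, then $L$ is related to the empty link by isotopies, handle slides, and adding or deleting split $\pm1$-framed unknots.

**Q4** ([LV, §1.5]; [T2, §IV.3]). The Maslov index $\mu(p,q,r)$ is the signature of the form $(x_p+x_q,y)\mapsto x_q\cdot y$ on $(p+q)\cap r$. It is antisymmetric, is additive under direct sums, and changes sign with the symplectic form. It is unchanged by symplectic reduction along a subspace contained in two of its arguments. It satisfies the cocycle identity
$$\mu(p,q,r)+\mu(p,r,s)=\mu(p,q,s)+\mu(q,r,s).$$

**Q5** (Novikov; Wall [Wl]). Signatures add when traces are stacked. If $\partial N=-\partial P$ and $L\subset N$, then
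$$\sigma(L\subset N\cup P)=\sigma(L\subset N)+\mu(\Lambda_N,\Lambda_{N_L},\Lambda_P),$$
with $\mu$ computed in $H_1(\partial N;\mathbb R)$. This is Wall's formula for the union along $N$ of $(N\cup P)\times[0,1]$ and the trace of $L\subset N$. The sign can be checked on the $+1$-framed core of an unknotted solid torus in $S^3$, where the formula reads $1=0+1$.

## 3. Evaluating graphs

Draw a graph in $\mathbb R^2\times[0,1]$ as a diagram $\Gamma$, with the framing pointing at the reader. Fix a point of $\xi$ far in front, and transport it along the lines of sight. This colours each coupon by a morphism. It also colours each *segment*, meaning a piece of an edge between undercrossings, by an object.

These colours obey the *crossing rule*: a strand passing from right to left under a downward strand of degree $\alpha$ changes colour from $V$ to $\alpha V$.

Slice $\Gamma$ horizontally. Let $F(\Gamma)$ be the usual composite of tensor products of identities, $c^{\pm1}$, $\mathrm{ev}$, $\mathrm{coev}$, $\mathrm{ev}'$, $\mathrm{coev}'$ and coupon colours.

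**Proposition 1.** *$F(\Gamma)$ depends only on the isotopy class of the graph with its chosen point.*

*Proof.* **Step 1: an ordinary ribbon category $\mathcal S$.** An object is a $\pi$-set $X$ with an equivariant map $u:X\to\operatorname{Ob}\mathcal C$. Write $|x|=|u(x)|$. A morphism $X\to Y$ is an isomorphism class of spans of $\pi$-sets $X\leftarrow Z\to Y$, in which each $z\in Z$ over $(x,y)$ carries, equivariantly, a *label* $u(x)\to u(y)$. Write $|z|=|x|=|y|$, and call $Z$ the *apex*. (Bound all cardinalities by a large infinite cardinal.)

Composition is by fibre product, composing the labels. The tensor product is the Cartesian product, tensoring the labels. The dual $X^*$ is the set $X$ with $x\mapsto u(x)^*$. Its evaluation and coevaluation have apex $X$, mapped diagonally, with labels $\mathrm{ev}_{u(x)}$ and $\mathrm{coev}_{u(x)}$. The braiding and twist are the labelled bijections
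$$(x,y)\mapsto(|x|y,\,x)\ \text{ with label }c_{u(x),u(y)},\qquad x\mapsto|x|x\ \text{ with label }\theta_{u(x)}.$$

We check the ribbon axioms.

- The zigzag identities hold label by label.
- In each hexagon, and in $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$, the two sides are the same bijection. Their labels agree by (C2) and (C3).
- For naturality of $c$ and $\theta$, identify the apexes of the two sides by $(z,z')\mapsto(|z|z',z)$ and $z\mapsto|z|z$ respectively. The labels agree by (C1).
- For $(\theta\otimes \mathrm{id})\mathrm{coev}=(\mathrm{id}\otimes\theta)\mathrm{coev}$, identify the apexes by $x\mapsto|x|x$. The labels agree by (C4).

Composing the defining spans shows that $\mathrm{ev}'_X$ and $\mathrm{coev}'_X$ are again diagonal, with labels $\mathrm{ev}'_{u(x)}$ and $\mathrm{coev}'_{u(x)}$.

Hence the span of any $\mathcal S$-coloured diagram has as its apex the set of *states*. A state chooses an element of the relevant $\pi$-set for each segment and each coupon, obeying the crossing rule and matching at coupons. By Q1, isotopic diagrams have a bijection between their states that preserves labels and boundary values.

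Now colour every edge of $\Gamma$ by $(\operatorname{Ob}\mathcal C,\mathrm{id})$. Colour each coupon $Q$ by the span whose apex $Z_Q$ consists of all colourings of $Q$ and its legs, labelled by the colour of $Q$. The given graph defines a state with label $F(\Gamma)$. It remains to single out this state by its boundary values.

**Step 2: wires.** Put an identity coupon on each circle, which does not change $F$. A *wire* is an extra edge coloured by a $\pi$-set on which $u$ is constantly $\mathbf 1$. Wires change neither the colours of other edges nor the label of a state. Form a diagram $\Gamma^+$ by adding the following wires, with their free ends at the top.

- For each coupon $Q$, add a wire coloured by $Z_Q$ as an extra output of $Q$. It carries the element chosen at $Q$, and passes over all strands of $\Gamma$.
- For each segment, add a wire coloured by the regular $\pi$-set. It passes once under that segment, and otherwise over all strands of $\Gamma$.

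A state of $\Gamma^+$ is determined by its boundary values. Indeed, wires of the second kind reveal the degree of every segment. Wires of the first kind reveal the colours of all coupons and their legs. Every edge of $\Gamma$ therefore has a known colour at its ends, and the crossing rule determines the rest.

Extend the given colouring to each wire as an equivariant locally constant function on $\xi$. This is possible because wires are arcs. Given an ambient isotopy from $\Gamma$ to $\Gamma'$, carry the wires along to obtain $\Gamma'^+$. Reading colours from the front gives states of $\Gamma^+$ and $\Gamma'^+$ with equal boundary values, and with labels $F(\Gamma)$ and $F(\Gamma')$. The bijection of Step 1 must match these two states. So $F(\Gamma)=F(\Gamma')$. ∎

By construction, $F$ respects stacking and juxtaposition. Moving the chosen point by $\alpha$ replaces $F$ by $\alpha F$, and $\pi$ acts trivially on $\operatorname{End}\mathbf 1=K$. So $F$ is defined for graphs in $S^3$. The usual isotopies give $V^{**}\cong V$ and $\dim V^*=\dim V$. Thus duality and the action of $\pi$ permute the classes of simple objects and preserve their dimensions.

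**Fusion.** Let $|X|=\alpha$, and write $\mathrm{id}_X=\sum_{i,r}f_{ir}g_{ir}$ with $f_{ir}:V_i\to X$ and $g_{ir}:X\to V_i$. For $h:V_i\to X$ and $h':X\to V_i$ we get
$$h=\sum_r f_{ir}(g_{ir}h),\qquad h'=\sum_r(h'f_{ir})g_{ir}.$$
So the composition pairing $\operatorname{Hom}(X,V_i)\otimes\operatorname{Hom}(V_i,X)\to K$ is perfect. The families $(f_{ir})_r$ and $(g_{ir})_r$ are dual bases, in the sense of projective modules.

For $X=V_j\otimes V_j^*$ and $i=0$, the two modules are free on $\mathrm{ev}'$ and $\mathrm{coev}$, which pair to $d_j$. So every $d_j$ is a unit. Rescaling gives
$$\mathrm{id}_X=\sum_{i\in I_\alpha}d_i\sum_r e_{ir}\,e^{ir},\tag{1}$$
where $(e_{ir})_r$ and $(e^{ir})_r$ are dual bases for the trace pairing. The tensor $\sum_re_{ir}\otimes e^{ir}$ depends only on that pairing.

## 4. Skein modules

From now on every $I_\alpha$ is non-empty, except in one paragraph of §5.

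For closed $M$, let $\mathrm{Sk}(M)$ be the $K$-module spanned by all graphs in $M$, with all bundles, up to isotopy and bundle isomorphism, modulo *skein relations*. A skein relation is an equation $\sum a_t\Omega_t=0$, where the $\Omega_t$ agree outside a cube, bundles included, and their parts inside the cube satisfy $\sum a_tF(\Omega_t)=0$.

The bundle on the punctured boundary of a cube is determined by the degrees of the punctures. So the contents of a cube may be replaced by any graph with the same source, target and value of $F$, for instance a single coupon. In particular, an edge coloured $\mathbf 1$ may be cut and retracted. Also, $\mathrm{Sk}(S^3)$ is spanned by the empty graph. Any cube in $S^3$ can be isotoped to a small box in a diagram, so $F$ is a linear form on $\mathrm{Sk}(S^3)$.

Let $A$ be a disc or an annulus. An ordinary coloured diagram on $A$ without crossings defines a *flat* graph in $A\times[-1,1]$: cut the trivial bundle behind each edge and reglue by the degree of that edge. Conversely, a graph lying flat in $A\times0$, with a section of $\xi$ over the front face, arises in this way. Two such graphs with the same diagram and boundary data are isomorphic relative to the boundary, because the punctured boundary is connected. So we may compute with flat graphs as with planar diagrams.

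### 4.1. Spheres

Let a sphere $R\subset M$ meet a graph $\Omega$ transversally. Arrange the intersection points in a row, and let $X$ be the tensor product of their colours. A loop around all the points bounds a disc in $R$ that misses the graph, so $|X|=1$.

**Lemma 2.** *In $\mathrm{Sk}(M)$ we have $\Omega=\sum_r\Omega_r$, where $\Omega_r$ is obtained by cutting the strands through $R$ and closing them with coupons $e^{0r}:X\to\mathbf 1$ and $e_{0r}:\mathbf 1\to X$.*

*Proof.* By (1), it suffices to show that a graph $x$ is zero if it meets $R$ in one point, of colour $V_i$ with $i\neq0$.

The bundle is trivial near $R$. Add a small circle in $R$ around the point, coloured $V_j$ with $j\in I_1$. This multiplies $x$ by $S_{ij}/d_i$. Shrinking the circle across the other side of $R$ shows that it also multiplies $x$ by $d_j=S_{0j}$. Hence $(S_{ij}-d_iS_{0j})x=0$ for all $j$. Multiply by $(S^{-1})_{ji}$ and sum over $j$ to get $x=0$. ∎

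### 4.2. Surgery maps

Let $k$ be a framed knot, with a bundle on its complement whose monodromy along $\tilde k$ is trivial. Choose an orientation of $k$ and a section over $\tilde k$, and let $\alpha$ be the monodromy of the meridian. Put
$$k_\omega=\sum_{i\in I_\alpha}d_i\,(k\text{ coloured }V_i).$$

In the skein module, the colour of $k$ matters only up to isomorphism: insert an isomorphism and its inverse, and slide one of them around $k$. In the same way, reversing $k$ amounts to dualising its colour. Changing the section acts on the colours by an element of $\pi$. So $k_\omega$ is independent of all choices.

Let $L\subset M$ be a framed link. Let $L^*\subset M_L$ be the cores of the surgery tori, so that $M_L\setminus L^*=M\setminus L$. A graph $\Omega$ in $M_L$ that misses $L^*$ gives a bundle on $M\setminus(\Omega\cup L)$, with trivial monodromy along $\tilde L$. Put
$$\Phi_L(\Omega)=\Omega\cup L_\omega .$$

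**Lemma 3.** *$\Phi_L:\mathrm{Sk}(M_L)\to\mathrm{Sk}(M)$ is well defined. Moreover, $\sum_{j\in I_\beta}d_j^2=D^2$ for every $\beta\in\pi$.*

*Proof.* Graphs, and the cubes of skein relations, can be moved off $L^*$. A generic isotopy meets $L^*$ only when an edge crosses it transversally. We compare the graphs just before and just after such a crossing.

Let $k$ be the component of $L$ concerned. A thin tube around $k^*$ becomes, in $M$, a solid torus $A\times[-1,1]$. Here $A$ is an annulus with core $k$, and its outer half is the punctured meridian disc in which the crossing takes place. Draw $A$ in the plane.

The two graphs agree outside the solid torus. Inside it they are flat. Each consists of $k$ and an arc from the top of $A$ to the bottom. The arc passes to the left of $k$ in the first picture and to the right in the second.

The core of the front face bounds a disc in $M_L$ that misses the graph. So $\xi$ has a section over the front face, and we may compute with planar diagrams. Let the arc point downwards, with colour $U$ of degree $\beta$, and orient $k$ anticlockwise. If $k$ has degree $\alpha$ in the first picture, it has degree $\beta\alpha$ in the second.

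In the first picture, apply (1) to $U\otimes V_i$ on the left of the hole. The result is
$$\sum_{i\in I_\alpha,\ j\in I_{\beta\alpha}}d_i\,d_j\sum_r\Theta_{ij}(e_r,e^r).$$
Here $\Theta_{ij}$ is a circle around the hole with left half $V_j$ and right half $V_i$. Its two vertices are joined by $U$ to the top and bottom of $A$, and are coloured by dual bases.

In the second picture, apply (1) to $V_j^*\otimes U$ on the right of the hole, using the $V_i^*$ as simple objects. The result is the same expression. Indeed, bending legs identifies the modules of vertex colours in the two cases. By Proposition 1 it also identifies their trace pairings, since both are the value of the same theta graph in $S^3$. So $\Phi_L$ is well defined.

Finally, take $\alpha=1$ and $U$ simple of degree $\beta$ in the planar identity just proved. Close up the arc in the plane and apply $F$. This gives $\dim U\cdot D^2=\dim U\cdot\sum_{j\in I_\beta}d_j^2$, and $\dim U$ is a unit. ∎

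By definition, the map $\Phi$ for a union of two links is the composite of the maps for the two successive surgeries, in either order.

**Lemma 4.** *$\Phi_L$ is surjective.*

*Proof.* We may assume that $L$ is a knot $k$. Let $k'$ be a 0-framed meridian of $k$, inside a tubular neighbourhood $N$ of $k$. Take any graph $\Omega$ in $M$ and move it off $N$. By Q3, $M_{k\cup k'}\cong M$ by a map that is the identity outside $N$. So we may regard $\Omega$ as a graph in $M_{k\cup k'}$. Since $\Phi_{k\cup k'}$ factors through $\Phi_k$, it suffices to prove that
$$\Phi_{k\cup k'}(\Omega)=D^2\,\Omega .$$

Compute the left side through $\mathrm{Sk}(M_{k'})$. In $M_{k'}$, the disc bounded by $k'$ closes up to a sphere that misses $\Omega$ and meets $k$ once. By Lemma 2 only the colour $\mathbf 1$ survives in $k_\omega$, and $k$ can be erased. The remaining map adds $k'_\omega$, which is now a split 0-framed unknot. By Lemma 3 it contributes $D^2$.

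These steps do not change the bundle outside $N$. Since $\pi_1(\partial N)\to\pi_1(N)$ is onto, the final bundle is isomorphic to the original one. ∎

## 5. Proof of (A)

Put $\Psi_L=\kappa^{-\sigma(L)}D^{-\#L}\Phi_L$. By Q5, these maps also compose under successive surgeries.

First suppose that $S^3_L\cong S^3$. Let $\emptyset$ denote the empty graph, whose bundle is necessarily trivial. We claim that
$$F\Psi_L(\emptyset)=1.\tag{2}$$
A handle slide over a component $k$ is an isotopy of the other components in $S^3_k$, so by Lemma 3 it preserves the left side. A split $\pm1$-framed unknot multiplies the left side by $\kappa^{\mp1}D^{-1}\Delta_\pm=1$. Now (2) follows from Q3.

Let $M$ be any closed connected 3-manifold. Fix a link $J\subset M$ with $M_J\cong S^3$. By Lemma 4, the single element $w=\Psi_J(\emptyset)$ generates $\mathrm{Sk}(M)$. For any identification $M\cong S^3_L$, move $J$ off $L^*$. Then (2) gives
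$$F\Psi_L(w)=F\Psi_{L\cup J}(\emptyset)=1.$$
So $F\Psi_L$ is the unique linear form on $\mathrm{Sk}(M)$ that takes $w$ to 1. It depends neither on $L$ nor on the identification. Since $\tau=D^{-1}F\Psi_L$, this proves (A) when every $I_\alpha$ is non-empty. It also shows that $\mathrm{Sk}(M)$ is free of rank one.

In general, let $\pi'=\{\alpha:I_\alpha\ne\emptyset\}$. This is a normal subgroup, since a tensor product of simple objects has invertible dimension and so is non-zero. If the monodromy of $\xi$ lies in $\pi'$, apply the above to $\pi'$. Otherwise, every presentation has a strand of $\Omega\cup L$ with degree outside $\pi'$, because meridians generate the fundamental group of the complement. The colour of that strand is an empty sum or has zero identity morphism. So every presentation gives 0. ∎

We record two consequences. Composing the maps $\Psi$ gives, for any closed $M$,
$$\tau(M_L,\Omega)=\kappa^{-\sigma(L)}D^{-\#L}\,\tau(M,\Omega\cup L_\omega).\tag{3}$$

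Next, let a sphere $R$ miss the graph. Let $M^R$ be obtained by cutting along $R$ and capping with two balls. Then
$$\tau(M)=D\,\tau(M^R).\tag{4}$$
If $R$ separates its component, use the split union of presentations of the two pieces. Otherwise, a presentation of $M$ is a presentation of $M^R$ together with a split 0-framed unknot. By Lemma 3, this unknot contributes $D^{-1}D^2$ whatever its monodromy.

## 6. Proof of (B)

### 6.1. The modules

Let $V(\Sigma)$ be the free module on decorated 3-manifolds with boundary $\Sigma$, up to isomorphism relative to $\Sigma$. For $\partial x=\Sigma_1\sqcup\Sigma$ and $\partial y=-\Sigma\sqcup\Sigma_2$, put
$$x*y=\kappa^{-n(x,y)}\,(x\cup_\Sigma y).$$
By Q4, $x*y=y*x$. When $\Sigma_1=\Sigma_2=\emptyset$, put $\langle x,y\rangle=\tau(x*y)$. Define
$$T(\Sigma)=V(\Sigma)\big/\{x:\langle x,y\rangle=0\text{ for all }y\in V(-\Sigma)\},$$
and let $\tau(M)$ be the class of $M$. The invariant of (A) identifies $T(\emptyset)$ with $K$.

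The operation $*$ descends to $T$ because of the following associativity of Walker and Turaev. We include its proof.

**Lemma 5.** *If $\partial z=-\Sigma_2\sqcup-\Sigma_1$, then $\langle x*y,z\rangle=\langle x,y*z\rangle$.*

*Proof.* The same closed manifold occurs on both sides, so we compare the exponents of $\kappa$. Put $\Lambda=\Lambda_{x\sqcup y\sqcup z}$. Each of the three gluing surfaces occurs twice in $\partial(x\sqcup y\sqcup z)$. For a set $J$ of these surfaces, let $A_J$ be the direct sum of $E=\{(v,-v)\}$ for the surfaces in $J$ and of $\lambda\oplus\lambda$ for the others.

Suppose the surfaces in $J$ have been glued. Then the index for next gluing those in $J'\setminus J$ is $\mu(\Lambda,A_J,A_{J'})$. To see this, reduce along the common summands of $A_J$ and $A_{J'}$, use Mayer–Vietoris, and apply
$$\mu(\ell_1\oplus\ell_2,\ \lambda\oplus\lambda,\ E)=\mu(\ell_1,\lambda,\ell_2).$$
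This last identity follows by reduction from the cocycle identity with $\ell_1\oplus\lambda$ as the fourth space.

We have $\mu(A_\emptyset,A_J,A_{\rm all})=0$, since two of the arguments agree in each summand. So by the cocycle identity, both orders of gluing have total index $\mu(\Lambda,A_\emptyset,A_{\rm all})$. ∎

**Lemma 6.** *Choose a handlebody bounded by each component of $\Sigma$. Then $T(\Sigma)$ is spanned by graphs in the disjoint union of these handlebodies.*

*Proof.* Skein relations, Lemma 2 and equation (4) all hold in $T(\Sigma)$, because they hold in every closure and do not change $\Lambda$. For the same reason, a closed component may be replaced by its invariant.

Now let $\partial N=\Sigma=-\partial P$ and $L\subset N$. By (3),
$$\langle(N_L,\Omega),P\rangle=\kappa^{-t}D^{-\#L}\,\langle(N,\Omega\cup L_\omega),P\rangle,$$
where
$$t=\sigma(L\subset N\cup P)+\mu(\Lambda_{N_L},\lambda,\Lambda_P)-\mu(\Lambda_N,\lambda,\Lambda_P).$$
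By Q5 and the cocycle identity, $t=\sigma(L\subset N)+\mu(\Lambda_N,\Lambda_{N_L},\lambda)$. This does not depend on $P$. So in $T(\Sigma)$, every graph in $N_L$ is a combination of graphs in $N$.

By Q3, each component with non-empty boundary of a manifold bounded by $\Sigma$ has the form $N_L$, where $N$ is a connected sum of chosen handlebodies. Pass to $N$, clear the connecting spheres by Lemma 2, and cut along them by (4). ∎

### 6.2. Properties (a), (b) and (c)

Disjoint union, which is $*$ along the empty surface, gives a map
$$T(\Sigma)\otimes T(\Sigma')\to T(\Sigma\sqcup\Sigma').\tag{5}$$
It is associative and symmetric, and it is onto by Lemma 6. If $x_2$ and $y_1$ are bounded by the gluing surface alone, the definitions give
$$(x_1\sqcup x_2)*(y_1\sqcup y_2)=\langle x_2,y_1\rangle\ x_1\sqcup y_2.\tag{6}$$

Since (5) is onto, the class of the cylinder $\Sigma\times[0,1]$ is a finite sum $\sum_k y_k\sqcup x_k$, with $y_k\in T(-\Sigma)$ and $x_k\in T(\Sigma)$. Gluing on a cylinder changes nothing, because $\mu(\Lambda,\lambda,\lambda)=0$. So (6) gives
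$$v=\sum_k\langle v,y_k\rangle x_k,\qquad v'=\sum_k\langle x_k,v'\rangle y_k\qquad(v\in T(\Sigma),\ v'\in T(-\Sigma)).$$
These are dual bases. Hence $T(\Sigma)$ is finitely generated and projective, the pairing is perfect, and the cylinder is its copairing.

The pairing is multiplicative on disjoint unions, because $\tau$ is multiplicative and $\mu$ is additive. A tensor product of perfect pairings of finitely generated projective modules is perfect, so (5) is injective. This proves (a) and (b), with naturality checked in §6.3. Equation (6) now says that $*$ is contraction, which is (c).

### 6.3. Property (d)

Use $f$ to identify the decorated surfaces $\Sigma$ and $\Sigma'$, so that only their Lagrangians $\lambda,\lambda'$ differ. On a manifold $x$, put
$$f_\#x=\kappa^{-\mu(\Lambda_x,\lambda,\lambda')}x.$$
This is a bijection $V(\Sigma)\to V(\Sigma')$. The cocycle identity for $(\Lambda_x,\lambda,\lambda',\Lambda_y)$ shows that it preserves the pairing, so it descends to $T$. The cocycle identity for $(\Lambda_x,\lambda,\lambda',\lambda'')$ gives the composition law.

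Additivity of $\mu$ gives compatibility with (5). The factor is 1 when $\lambda=\lambda'$, which gives $f_\#\tau(M)=\tau(M')$. Finally, an isotopy of $f$ is absorbed in a collar of the boundary.

### 6.4. Property (e)

Let $H$ be a cube with $g$ arches attached to its top face, and identify $\Sigma$ with $\partial H$. In a row on the top face lie first the marked points, and then the left and right feet of each arch in turn. Choose a point of $\xi$ on the front.

Let $\alpha_s$ be the monodromy of the loop passing behind the left foot of the $s$-th arch, from left to right. Let $\beta_s$ be the monodromy of the loop running along the front of that arch, from its right foot to its left. Read the colours $U_r$ from the front. These are the standard generators, and
$$\prod_r|U_r|^{\varepsilon_r}\prod_s\alpha_s\beta_s\alpha_s^{-1}\beta_s^{-1}=1.$$
An edge through the $s$-th arch with colour $V$ at the left foot has colour $\beta_sV$ at the right foot.

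For $x\in\operatorname{Hom}(\mathbf 1,X_{\mathbf i})$, let $H(x)$ be the following graph. It has one coupon $x$ in the cube, an edge to each marked point, and an edge $V_{i_s}$ through the $s$-th arch for each $s$. Its complement deformation retracts onto the punctured surface, so the bundle extends uniquely. This defines a linear map
$$\bigoplus_{\mathbf i}\operatorname{Hom}(\mathbf 1,X_{\mathbf i})\to T(\Sigma).$$

*The map is onto.* By Lemma 6, it suffices to treat a graph in $H$. Apply (1) to the strands through each left foot, and stretch the resulting single edge over the whole arch. The rest of the graph then lies in the cube, where it equals one coupon.

*The map is injective.* For $y\in\operatorname{Hom}(X_{\mathbf j},\mathbf 1)$, let $\bar H(y)$ be the graph of mirror shape in $-H$. The Maslov index $\mu(\Lambda_H,\lambda,\Lambda_H)$ vanishes. In $H\cup-H$, the disc at the $s$-th left foot doubles to a sphere, which meets the graph in $V_{i_s}\otimes V_{j_s}^*$.

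Lemma 2 gives zero unless $i_s=j_s$. In that case it joins the two edges on each side of the sphere, with a factor $d_{i_s}^{-1}$. Cutting along all $g$ spheres by (4) leaves $S^3$ containing the graph of $y\circ x$. Thus the pairing is zero for $\mathbf i\ne\mathbf j$, and for $\mathbf i=\mathbf j$,
$$\langle H(x),\bar H(y)\rangle=D^{g-1}\Big(\prod_s d_{i_s}^{-1}\Big)\,y\circ x .$$
The composition pairing is perfect by §3, so the map is injective. This proves (e) and completes the proof of the theorem. ∎

## References

- [A] J. Armstrong, *Categorifying coloring numbers*, arXiv:0803.1642.
- [BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).
- [CGHP1] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Skein (3+1)-TQFTs from non-semisimple ribbon categories*, arXiv:2306.03225.
- [CGHP2] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Graded spherical skein 2+1-G-HQFT and modified Turaev–Viro invariants*, arXiv:2603.23440.
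- [FY] P. Freyd, D. Yetter, *Braided compact closed categories with applications to low dimensional topology*, Adv. Math. 77 (1989).
- [H] M. Hasegawa, *A quantum double construction in Rel*, Math. Structures Comput. Sci. 22 (2012).
- [Ki] R. Kirby, *A calculus for framed links in $S^3$*, Invent. Math. 45 (1978).
- [L] W. B. R. Lickorish, *The skein method for three-manifold invariants*, J. Knot Theory Ramifications 2 (1993).
- [LT] T. Le, V. Turaev, *Quantum groups and ribbon G-categories*, arXiv:math/0103017.
- [LV] G. Lion, M. Vergne, *The Weil Representation, Maslov Index and Theta Series*, Birkhäuser, 1980.
- [R] J. Roberts, *Kirby calculus in manifolds with boundary*, arXiv:math/9812086.
- [RSW] R. Rosebrugh, N. Sabadini, R. F. C. Walters, *Tangled circuits*, arXiv:1110.0715.
- [RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).
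- [T1] V. Turaev, *Homotopy field theory in dimension 3 and crossed group-categories*, arXiv:math/0005291.
- [T2] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
- [T3] V. Turaev, *Homotopy Quantum Field Theory*, EMS Tracts in Mathematics 10, 2010.
- [TV] V. Turaev, A. Virelizier, *Surgery HQFT*, arXiv:1303.1331.
- [Wk] K. Walker, *On Witten's 3-manifold invariants* (1991) and *TQFTs* (2006), unpublished notes.
- [Wl] C. T. C. Wall, *Non-additivity of the signature*, Invent. Math. 7 (1969).
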